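\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wr}{wr}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Products of Sylow subgroups and the soluble radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Sylow product of a finite group $G$ is a product of Sylow subgroups, one for each prime. Kaplan and Levy asked whether the intersection of all Sylow products is always the soluble radical. We give a sufficient condition that involves only almost simple groups. We deduce a positive answer whenever each nonabelian composition factor of $G$ is an alternating group, a group $\PSL_2(q)$ with $q$ not of the form $2^{2^a}$, or a group without outer automorphisms. The question is not settled here for all finite groups.
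\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $p_1,\ldots,p_m$ be the prime divisors of $|G|$ in any order. A \emph{Sylow product} of $G$ is a subset $P_1P_2\cdots P_m$ with $P_i\in\Syl_{p_i}(G)$. A soluble group is equal to each of its Sylow products. Hall \cite{Hall} raised the question of the converse in 1937, and it was proved by Thompson \cite{Thompson} as a consequence of the classification of the minimal simple groups. An insoluble group may still be equal to some Sylow product, in which case it is called \emph{Sylow factorizable}. Holt and Rowley \cite{HR} showed that $\PSU_3(3)$ is not.

Write $H(G)$ for the intersection of all the Sylow products of $G$, and $R(G)$ for the soluble radical. Thompson's theorem says that $H(G)=G$ if and only if $R(G)=G$. Kaplan and Levy \cite{KL} showed that $H(G)$ is a characteristic subgroup containing $R(G)$, and that $H(G)=R(G)$ if $G$ is Sylow factorizable. The question whether $H(G)=R(G)$ for every finite group was left open (see also \cite{Levy}). Herfort and Levy \cite{HL} proved that a positive answer would extend to profinite groups.

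In this paper we answer the question for several classes of groups, without any assumption of factorizability. If $N=T^k$ is a nonabelian minimal normal subgroup of $G$, with $T$ simple, then the almost simple group $N_G(T)/C_G(T)$ will be called the group \emph{induced} on $T$.

\begin{theorem}\label{main}
Let $G$ be a finite group. Suppose that each minimal normal subgroup $T^k$ of $G/R(G)$, with $T$ simple, satisfies one of the following:
\begin{enumerate}
\item[(i)] the group induced on $T$ is $T$ itself;
\item[(ii)] $T=A_n$ with $n\ge 5$;
\item[(iii)] $T=\PSL_2(q)$, where $q$ is not of the form $2^{2^a}$;
\item[(iv)] $k$ is $1$ or a prime power.
\end{enumerate}
Then $H(G)=R(G)$.
\end{theorem}

Theorem \ref{main} is a combination of Theorems \ref{reduction}, \ref{alt} and \ref{lin} with Lemmas \ref{primepower} and \ref{inner}; the deduction is given at the end of Section \ref{sec:lin}. Nothing is assumed about the composition factors of $G$ lying above the socle of $G/R(G)$.

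The theorem falls short of a complete answer. It leaves open the case in which a simple factor outside (ii) and (iii) has outer automorphisms induced on it, and has a number of conjugates divisible by two distinct primes.

The following consequence depends only on composition factors.

\begin{cor}\label{factors}
Suppose that each nonabelian composition factor of $G$ is as in Theorem $\ref{main}${\rm (ii)} or {\rm (iii)}, or has trivial outer automorphism group. Then $H(G)=R(G)$.
\end{cor}

The last class includes fourteen of the sporadic groups, the groups $\Sp_{2d}(2)$ with $d\ge3$, and the groups $E_8(p)$ with $p$ prime.

The difficulty in the problem is as follows. Thompson's theorem gives a Sylow product of $N=T^k$ that misses an element of $N$. However, if $G/N$ is insoluble, a product of elements of Sylow subgroups of $G$ can lie in $N$ although its factors do not, and such products might supply the missing elements. We deal with all these products at once. We let $G$ act on a Cartesian power $\Delta^k$, and choose the Sylow subgroups so that they preserve an increasing chain of subsets of $\Delta^k$.

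\section{Basic lemmas}

All groups are finite. It is harmless to insert into a Sylow product trivial factors for primes not dividing the order of the group, and we shall do so freely. The first lemma is known (see \cite{KL}); we include the short proof.

\begin{lemma}\label{basic}
Let $G$ be a group.
\begin{enumerate}
\item[(i)] $H(G)$ is a normal subgroup of $G$.
\item[(ii)] If $K\trianglelefteq G$, then $H(G)K/K\le H(G/K)$.
\item[(iii)] If $G$ is soluble, then the multiplication map $P_1\times\cdots\times P_m\to G$ is bijective for every Sylow product $P_1\cdots P_m$.
\item[(iv)] $R(G)\le H(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X=P_1\cdots P_m$ be a Sylow product and let $g,h\in H(G)$. Write $g=x_1\cdots x_m$ with $x_i\in P_i$, and put $y_i=x_{i+1}\cdots x_m$. Then
\[
g^{-1}X=P_1^{y_1}\cdots P_m^{y_m}
\]
is a Sylow product, so it contains $h$. Thus $gh\in X$, and $H(G)$ is closed under multiplication. It contains $1$ and is invariant under conjugation.

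\medskip\noindent(ii) Every Sylow product of $G/K$ is the image of one of $G$.

\medskip\noindent(iii) We may assume that $G\ne1$. A minimal normal subgroup $K$ of $G$ lies in one of the $P_i$, so $X=P_1\cdots P_m$ satisfies $X=XK$. By induction $X$ maps onto $G/K$, and hence $X=G$. As $\prod|P_i|=|G|$, the map is bijective.

\medskip\noindent(iv) The subgroups $P_i\cap R(G)$ are Sylow subgroups of $R(G)$, so their product is $R(G)$ by (iii).
\end{proof}

\begin{lemma}\label{thompson}
Let $A$ be an almost simple group with socle $T$. Then some Sylow product of $A$ does not contain $T$.
\end{lemma}

\begin{proof}
By \cite[Corollary 3]{Thompson}, every insoluble group contains nonidentity elements $x,y,z$ of pairwise coprime orders with $xyz=1$. Take such elements in $T$, and write each as the product of its parts of prime power order. This gives an ordering of the primes, and Sylow subgroups $S_i$ of $T$, for which the multiplication map $\prod S_i\to T$ is not injective. Therefore $S_1\cdots S_m\ne T$.

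Choose Sylow subgroups $Q_i$ of $A$ with $Q_i\cap T=S_i$. Suppose that $x_i\in Q_i$ and $x_1\cdots x_m\in T$. The group $A/T$ is soluble, by the Schreier conjecture (a consequence of the classification of finite simple groups). So Lemma \ref{basic}(iii) shows that each $x_i$ lies in $T$. Hence $T\cap Q_1\cdots Q_m=S_1\cdots S_m\ne T$.
\end{proof}

\section{The reduction to almost simple groups}

Throughout this section $N=T^k$ is a nonabelian minimal normal subgroup of $G$, and $A$ is the group induced on $T$. We give conditions which ensure that $N\not\le H(G)$. By Lemma \ref{basic}(ii) we may assume for this purpose that $C_G(N)=1$. Then, by the usual embedding theorem (see \cite{GK}), we may take
\[
N\le G\le A\Wr S_k .
\]
Here the stabiliser $G_1$ of the first coordinate has index $k$ in $G$, and the projection $\pi:G_1\to A$ to that coordinate is surjective.

\begin{lemma}\label{primepower}
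If $k$ is a power of a prime $p$, then $N\not\le H(G)$.
\end{lemma}

\begin{proof}
By Lemma \ref{thompson} there is a Sylow product $Q_1\cdots Q_m$ of $A$, indexed by the prime divisors $p_i$ of $|G|$, which does not contain $T$. Choose $S_i\in\Syl_{p_i}(G_1)$ with $\pi(S_i)=Q_i$, and $P_i\in\Syl_{p_i}(G)$ containing $S_i$. Then $P_i\cap G_1=S_i$ for all $i$, and $P_i=S_i$ if $p_i\ne p$.

Suppose that $x_i\in P_i$ and $x_1\cdots x_m\in N$. This product lies in $G_1$, as do all but at most one of its factors. Hence every $x_i$ lies in $G_1$. It follows that $\pi(N\cap P_1\cdots P_m)\subseteq Q_1\cdots Q_m$, whereas $\pi(N)=T$.
\end{proof}

For general $k$ we use the following notion.

\begin{definition}\label{ladder}
Let $A$ be almost simple with socle $T$. A \emph{ladder} for $A$ consists of an $A$-set $\Delta$ on which $T$ is transitive, a prime $\ell$, and nonempty subsets $\Delta_1\subseteq\cdots\subseteq\Delta_s$ of $\Delta$, with setwise stabilisers $B_1,\ldots,B_s$ in $A$, such that
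\begin{enumerate}
\item[(a)] $A=TB_i$ for each $i$;
\item[(b)] for each prime $p\ne\ell$, some index $|A:B_i|$ is coprime to $p$;
\item[(c)] some Sylow $\ell$-subgroup of $A$ has an orbit on $\Delta$ disjoint from $\Delta_s$.
\end{enumerate}
\end{definition}

Condition (a) says that $T$ is transitive on the images of $\Delta_i$ under $A$. We allow $\ell$ to be coprime to $|A|$, in which case (c) says that $\Delta_s\ne\Delta$.

\begin{theorem}\label{reduction}
If $A$ has a ladder, then $N\not\le H(G)$.
\end{theorem}

\begin{proof}
Let $G$ act on $\Delta^k$ in product action. The subgroup $N$ is transitive. The subgroup $M_i=G\cap(B_i\Wr S_k)$ preserves $\Delta_i^k$. By (a) we have $A\Wr S_k=N(B_i\Wr S_k)$, so $G=NM_i$ and
\[
|G:M_i|=|T:T\cap B_i|^k=|A:B_i|^k .
\]
By (b), for each prime divisor $p\ne\ell$ of $|G|$ we can therefore choose an index $i(p)$ and a Sylow $p$-subgroup of $G$ inside $M_{i(p)}$. Let $Y$ be the product of these Sylow subgroups, in an order for which $i(p)$ is nondecreasing. Take $\alpha\in\Delta_1^k$. Since the sets $\Delta_i^k$ increase with $i$, applying the factors of $Y$ in turn gives
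\begin{equation}\label{reach}
\alpha^Y\subseteq\Delta_s^k .
\end{equation}

Next we choose a Sylow $\ell$-subgroup. By (c) there exist $Q\in\Syl_\ell(A)$ and $\gamma\in\Delta$ with $\gamma^Q\cap\Delta_s=\varnothing$. Choose $S\in\Syl_\ell(G_1)$ with $\pi(S)=Q$, and $P\in\Syl_\ell(G)$ containing $S$. Then $P\cap G_1=S$. For each coordinate $j$ in the orbit $1^P$, choose $t_j\in P$ sending $1$ to $j$. This element induces a bijection from the first copy of $\Delta$ to the $j$th; let $\beta_j$ be the image of $\gamma$. Choose $\beta_j$ arbitrarily for $j\notin1^P$, and put $\beta=(\beta_1,\ldots,\beta_k)$.

Let $x\in P$, and let $j\in 1^P$ be the coordinate which $x$ sends to $1$. Then $t_jx\in P\cap G_1=S$, and the first entry of $\beta^x$ is $\gamma^{\pi(t_jx)}$. This lies in $\gamma^Q$, and so not in $\Delta_s$. Thus $\beta^P\cap\Delta_s^k=\varnothing$. By (\ref{reach}), no element of the Sylow product $YP$ sends $\alpha$ to $\beta$. As $N$ is transitive, $N\not\subseteq YP$.
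\end{proof}

\begin{lemma}\label{inner}
Every nonabelian simple group $T$ has a ladder.
\end{lemma}

\begin{proof}
By Lemma \ref{thompson} there exist a Sylow product $Q_1\cdots Q_m$ of $T$ and an element $g\in T$ outside it. Let $T$ act on $\Delta=T$ by right multiplication, let $\ell$ be the prime corresponding to $Q_m$, and put $\Delta_i=Q_1\cdots Q_i$ for $1\le i\le m-1$. Condition (a) is automatic, and (b) holds because $Q_i\le B_i$. The orbit $gQ_m$ is disjoint from $\Delta_{m-1}$, which gives (c).
\end{proof}

\section{Alternating groups}

In this section we prove

\begin{theorem}\label{alt}
For $n\ge5$, the group $S_n$ has a ladder.
\end{theorem}

The group $A_n$ is covered by Lemma \ref{inner}. The remaining almost simple groups with socle $A_6\cong\PSL_2(9)$ are treated in Section \ref{sec:lin}.

\begin{proof}
Write $d_p$ for the $p$-part of a positive integer $d$, and recall that $\binom{d}{d_p}$ is coprime to $p$. Each set $\Delta_i$ below is preserved by a transposition, so condition (a) holds in all cases.

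Suppose first that $n$ is not a prime power, so that $n_p\le n/2$ for all primes $p$. Take $\Delta=\{1,\ldots,n\}$, $\ell=2$, and $\Delta_i=\{1,\ldots,i\}$ for $1\le i\le n/2$. Then $|S_n:B_i|=\binom ni$, and (b) follows on taking $i=n_p$. A Sylow $2$-subgroup has an orbit of size $n_2\le n/2$, and after conjugation this orbit lies outside $\Delta_s$. So (c) holds.

Suppose next that $n$ is a power of a prime $\ell$, and that $n-1$ is not a prime power. Let $\Delta$ be the set of ordered pairs of distinct points, and put
\[
\Delta_i=\{(n,1),\ldots,(n,i)\}\qquad(1\le i\le (n-1)/2).
\]
Then $|S_n:B_i|=n\binom{n-1}{i}$, and (b) follows on taking $i=(n-1)_p$. Let $Q\in\Syl_\ell(S_n)$. The number of points fixed by the stabiliser $Q_n$ is divisible by $\ell$, so after conjugation we may assume that $Q_n$ fixes $n-1$. The $Q$-orbit of $(n,n-1)$ then contains no other pair with first entry $n$, and hence is disjoint from $\Delta_s$.

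Finally suppose that $n$ and $n-1$ are both prime powers. One is a power of $2$, and the other is a power of an odd prime $\ell$. Let $\Delta$ be the set of unordered pairs of points. Take $Q\in\Syl_\ell(S_n)$ and $1\ne z\in Z(Q)$. The pairs $\{x,x^z\}$ with $x^z\ne x$ are the edges of a $Q$-invariant graph $\Gamma$ of maximum valency at most $2$, and there is at least one of them. The complement of $\Gamma$ has minimum valency at least $n-3\ge(n-1)/2$. By Dirac's theorem it has a Hamilton path, and therefore a matching $\Delta_2$ with $\lfloor n/2\rfloor$ edges. Let $\Delta_1$ consist of one of these edges. Any $Q$-orbit on the edges of $\Gamma$ gives (c). The index $|S_n:B_1|=\binom n2$ involves only the primes $2$ and $\ell$. The index $|S_n:B_2|$ is the product of the odd positive integers up to $n$. Hence (b) holds.
\end{proof}

\section{Two-dimensional linear groups}\label{sec:lin}

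In this section we prove

\begin{theorem}\label{lin}
Let $A$ be almost simple with socle $T=\PSL_2(q)$, where $q$ is not of the form $2^{2^a}$. Then $A$ has a ladder.
\end{theorem}

We treat odd and even characteristic separately.

\begin{lemma}
Theorem $\ref{lin}$ holds if $q$ is odd.
\end{lemma}

\begin{proof}
Let $\ell$ be the characteristic, and let $E$ be the Sylow $\ell$-subgroup of $\Aut(\GF(q))$. As $|E|$ is odd, the fixed field of $E$ contains a nonsquare $\nu$ of $\GF(q)$. The map $t:x\mapsto\nu/x$ is an involution in $\PGL_2(q)$ with no fixed points on the projective line. Let $\Delta$ be the set of unordered pairs of points of the line, let $\Delta_1=\{\{0,\infty\}\}$, and let $\Delta_2$ be the set of orbits of $t$.

The group $T$ is transitive on $\Delta$, and also on the $q(q-1)/2$ fixed point free involutions of $\PGL_2(q)$. So (a) holds, with
\[
|A:B_1|=q(q+1)/2,\qquad |A:B_2|=q(q-1)/2 .
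\]
These indices have highest common factor $q$, so (b) holds.

Let $\chi$ be the quadratic character of $\GF(q)$. We have $\sum_c\chi(c^2+4\nu)=-1$, and at most two terms of this sum vanish. Hence $c^2+4\nu$ is a nonsquare for at least $(q-1)/2\ge2$ values of $c$. Let $C$ be the set of nonzero such values. It is nonempty and $E$-invariant. Consequently
\[
\Gamma=\{\{x,x+c\} : x\in\GF(q),\ c\in C\}
\]
is a nonempty set invariant under $UE$, where $U$ is the group of translations. It is disjoint from $\Delta_2$, because the equation $x(x+c)=\nu$ has no solution when $c\in C$. Now $UE$ is a Sylow $\ell$-subgroup of $\Aut(T)$, and $A\trianglelefteq\Aut(T)$ since $\Aut(T)/T$ is abelian. So $A\cap UE\in\Syl_\ell(A)$, and (c) follows.
\end{proof}

\begin{lemma}
Theorem $\ref{lin}$ holds if $q$ is even.
\end{lemma}

\begin{proof}
By hypothesis, $K=\GF(q)$ has a subfield $K_0$ such that $|K:K_0|$ is odd and greater than $1$. Write $\Tr$ for the trace from $K$ to $\GF(2)$, and $\Tr_0$ for the trace from $K$ to $K_0$.

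Let $V=K^2$, with its standard alternating form $(\ ,\ )$. The group $\Aut(T)=\SL_2(q)\rtimes\Aut(K)$ acts on $\Delta=V\setminus\{0\}$, and $T$ is transitive there. It also acts on the quadratic forms polarising to $(\ ,\ )$, by the rule $F^g(x^g)=F(x)^\sigma$, where $\sigma$ is the field automorphism belonging to $g$. Both $T$ and $\Aut(T)$ have two orbits on these forms: the $q(q+1)/2$ hyperbolic forms and the $q(q-1)/2$ elliptic forms. If $(v,x)\ne0$, then the Arf invariant shows that
\begin{equation}\label{arf}
F\text{ is elliptic}\iff \Tr\bigl(F(v)F(x)/(v,x)^2\bigr)=1 .
\end{equation}

Fix an elliptic form $F_0$; it takes every value in $K$. Since $|K:K_0|$ is odd, there is $\gamma\in K_0$ with $\Tr(\gamma)=1$. Choose $v$ with $F_0(v)=\gamma$, and put $F(x)=F_0(x)+(v,x)^2$. If $(v,x)=1$, then $F(v)F(x)=F_0(v)F_0(x)+\gamma$, so $F$ is hyperbolic by (\ref{arf}). Define
\[
Y=\{y\in K\setminus\{0,1\} : \Tr_0(y/(1+y))=0\}.
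\]
This set is invariant under $\Aut(K)$. It is nonempty, because $y\mapsto y/(1+y)$ permutes $K\setminus\{0,1\}$, while the kernel of $\Tr_0$ is nonzero and does not contain $1$. Choose $e$ with $F(e)=1$, and put
\[
\Delta_1=\{e\},\qquad \Delta_2=\{x\in\Delta:F(x)=1\},\qquad \Delta_3=\{x\in\Delta:F_0(x)\notin Y\}.
\]

We claim that $\Delta_2\subseteq\Delta_3$. Otherwise there is a vector $x$ with $F(x)=1$ and $y=F_0(x)\in Y$. Then $(v,x)^2=1+y\ne0$, so (\ref{arf}) gives $\Tr(\gamma y/(1+y))=1$. But $\Tr$ factors through $\Tr_0$, and $\Tr_0(\gamma y/(1+y))=\gamma\Tr_0(y/(1+y))=0$. This contradiction proves the claim.

The groups $B_1,B_2,B_3$ contain the stabilisers in $A$ of $e$, $F$ and $F_0$ respectively. These stabilisers supplement $T$, and have indices $q^2-1$, $q(q+1)/2$ and $q(q-1)/2$. No prime divides all three numbers. Thus (a) and (b) hold for any $\ell$. Finally $\Delta_3\ne\Delta$ since $Y\ne\varnothing$, so (c) holds on taking $\ell$ coprime to $|A|$.
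\end{proof}

This completes the proof of Theorem \ref{lin}.

\begin{proof}[Proof of Theorem $\ref{main}$]
By Lemma \ref{basic}, we have $R(G)\le H(G)$, and $H(G)/R(G)$ is contained in $H(G/R(G))$. So we may assume that $R(G)=1$, and must show that $H(G)=1$. Otherwise $H(G)$ contains a minimal normal subgroup $N=T^k$ of $G$, which is nonabelian. Let $A$ be the group induced on $T$. Lemma \ref{primepower} rules out case (iv). In cases (i)--(iii), the group $A$ has a ladder by Lemma \ref{inner} and Theorems \ref{alt} and \ref{lin}. This contradicts Theorem \ref{reduction}.
\end{proof}

\end{document}
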